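\documentclass[a4paper]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{mathtools, amssymb, amsthm}
\numberwithin{equation}{section}

\newcommand{\MR}{\mathit{MR}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Lin}{\mathcal{L}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\fra}{\mathfrak{a}}
\renewcommand{\Re}{\operatorname{Re}}
\DeclarePairedDelimiter\abs{\lvert}{\rvert}
\DeclarePairedDelimiter\norm{\lVert}{\rVert}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}
\title{A Short Proof of Maximal Regularity for\\ Symmetric Forms of Bounded Variation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $V \hookrightarrow H$ be a dense embedding of Hilbert spaces, and let the
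operators $\A(t)\colon V \to V'$ come from a bounded, coercive, symmetric form
of bounded variation in time. Dier proved that the problem
\[
  u'(t) + \A(t)u(t) = f(t), \quad u(0)=u_0
\]
has a unique solution in $L^2(0,T;V)\cap H^1(0,T;H)$ whenever $f \in L^2(0,T;H)$
and $u_0 \in V$, and that the maximal regularity space embeds into $C([0,T];V)$.
We derive both assertions from a single estimate for backward difference
quotients. The estimate gives existence directly, and it gives the embedding
when it is applied in both directions of time. The proof needs no
approximation of the form, no product rule for the energy, no Gronwall lemma
and no earlier existence theorem for evolution equations.
\end{abstract}

\section{Introduction}
This note gives an elementary proof of a theorem of Dier \cite{Die15} on
non-autonomous evolution equations. The setting consists of a number $T>0$,
Hilbert spaces $V$ and $H$ over $\K \in \{\R,\C\}$ with a continuous and dense
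embedding $V \hookrightarrow H$, and a map
\[
  \fra \colon [0,T]\times V \times V \to \K
\]
which is measurable in the first variable and sesquilinear in the other two.
We require that, for some $M,\alpha>0$,
\begin{equation}\label{eq:form}
  \abs{\fra(t,v,w)} \le M \norm{v}_V\norm{w}_V, \qquad
  \Re \fra(t,v,v) \ge \alpha \norm{v}_V^2
\end{equation}
for all $t \in [0,T]$ and $v,w \in V$. We regard $H$ as a subspace of the
antidual $V'$ and define $\A(t) \in \Lin(V,V')$ by
$\langle \A(t)v,w\rangle = \fra(t,v,w)$. The background is Lions' theorem
\cite{Lio61}, which we recall for orientation only.

\begin{theorem}\label{thm:Lions}
Let $V$ be separable, $f \in L^2(0,T;V')$ and $u_0 \in H$. Then exactly one
$u \in L^2(0,T;V)\cap H^1(0,T;V')$ satisfies
\begin{equation}\label{eq:CP}
  u' + \A u = f, \qquad u(0)=u_0.
\end{equation}
\end{theorem}

For $f \in L^2(0,T;H)$ and $u_0 \in V$ one would like this solution to lie in
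\[
  \MR_\fra(H) := \{ u \in L^2(0,T;V)\cap H^1(0,T;H) : \A u \in L^2(0,T;H) \}.
\]
Dier \cite[Theorem~4.1]{Die15} showed that it does under two further
hypotheses. The first is \emph{symmetry},
$\fra(t,v,w)=\overline{\fra(t,w,v)}$. The second is \emph{bounded variation}:
for some non-decreasing $g \colon [0,T]\to\R$,
\begin{equation}\label{eq:BV}
  \abs{\fra(t,v,w)-\fra(s,v,w)} \le \abs{g(t)-g(s)}\,\norm{v}_V\norm{w}_V
\end{equation}
for all $s,t \in [0,T]$ and $v,w \in V$. He also obtained the embedding
$\MR_\fra(H)\hookrightarrow C([0,T];V)$, on which his perturbation results and
his application to quasilinear equations rest. We prove the whole theorem,
including the embedding, with explicit constants and without assuming
separability (see Theorem~\ref{thm:main}).

The proof combines two observations. First, $e^{-g(t)/\alpha}\fra(t,v,v)$ is
non-increasing in $t$. If we replace $u'$ in \eqref{eq:CP} by a backward
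difference quotient and leave $\A$ and $f$ as they are, this monotonicity
yields an energy inequality by algebra alone, whether or not $\fra$ has jumps.
Second, although \eqref{eq:CP} cannot in general be solved backwards in time,
the hypotheses on $\fra$ and the conditions defining $\MR_\fra(H)$ are
invariant under time reversal. An element of $\MR_\fra(H)$, read backwards,
therefore solves another forward problem of the same kind. So the energy
inequality holds in both directions, and this forces continuity in $V$.

Let us compare this with earlier work. Maximal regularity in $H$ was proved by
Lions \cite{Lio61} for symmetric forms of class $C^1$, and by Arendt, Dier,
Laasri and Ouhabaz \cite{ADLO14} for Lipschitz continuous forms with the
uniform square root property. Symmetry alone is not enough, even for forms
that are H\"older continuous of order $\frac12$. This was shown by Fackler
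\cite{Fac17a}, and for differential operators by Niebel \cite{Nie26}. A survey
is given in \cite{ADF17}.

Dier's proof mollifies the form and solves the regularized problems by Lions'
result for smooth forms. It bounds their solutions by a product rule and
Gronwall's lemma, and compares them with the solution from
Theorem~\ref{thm:Lions}. Continuity in $V$ comes from a separate study of the
distributional derivative of $\fra(t,u(t),u(t))$ in \cite[Section~3]{Die15}.
El-Mennaoui and Laasri \cite{EL16} gave a second proof of the existence
statement by piecewise affine approximation of the form. It also uses
Theorem~\ref{thm:Lions}, the Lipschitz case, a product rule and Gronwall's
lemma, and it does not address continuity of the solution in $V$. Fackler
\cite{Fac17b} treats non-symmetric forms of bounded variation under a
parameterized square root property, by means of step approximations and
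perturbation estimates for autonomous problems. All three arguments start from
a maximal regularity theorem for a smaller class of forms. Ours starts from the
Lax--Milgram lemma and weak compactness in Hilbert spaces.

The individual devices are classical. The implicit Euler scheme for parabolic
equations goes back to Rothe \cite{Rot30}; for difference quotients in a
continuous time variable see \cite[Chapter~2]{Lio69}. Testing the scheme with
the increment is the basic estimate for minimizing movements, which Gianazza
and Savar\'e \cite{GS96} applied to problems on variable domains. Hypotheses of
bounded variation type also occur in the older existence theory for
time-dependent subdifferentials \cite{Yam76, Yot79}. Passing from weak to
strong continuity by an energy inequality is standard, and is done in
\cite{Die15} as well. Deducing left continuity from right continuity by
reversing time is familiar for reversible equations such as the Euler
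equations \cite[Chapter~3]{MB02}. Our contribution is the way these devices are
combined, in particular the use of time reversal on the space $\MR_\fra(H)$.

Section~\ref{sec:forms} fixes notation. Section~\ref{sec:energy} contains the
construction of the solution together with the energy estimate, and in
Section~\ref{sec:main} we deduce the theorem.

\section{Symmetric forms of bounded variation}\label{sec:forms}
From now on $\fra$ is symmetric and satisfies \eqref{eq:form} and
\eqref{eq:BV}. We put
\[
  \norm{v}_t := \fra(t,v,v)^{1/2}, \qquad \gamma(t) := g(t)/\alpha .
\]
Each $\norm{\cdot}_t$ is a Hilbert norm on $V$ equivalent to $\norm{\cdot}_V$.
By \eqref{eq:BV} and coercivity,
\begin{equation}\label{eq:compare}
  \norm{v}_t^2 \le \bigl(1+\abs{\gamma(t)-\gamma(s)}\bigr)\norm{v}_s^2
  \le e^{\abs{\gamma(t)-\gamma(s)}}\norm{v}_s^2
  \qquad (s,t\in[0,T],\ v \in V).
\end{equation}
In particular, $t \mapsto e^{-\gamma(t)}\norm{v}_t^2$ is non-increasing.

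Let $c_H$ be the norm of the embedding $V \hookrightarrow H$. If $v \in V$ and
$\A(t)v \in H$, then
$\norm{v}_t^2 = (\A(t)v \mid v)_H \le c_H\alpha^{-1/2}\norm{\A(t)v}_H\norm{v}_t$,
and hence
\begin{equation}\label{eq:elliptic}
  \alpha\norm{v}_V^2 \le \norm{v}_t^2 \le \frac{c_H^2}{\alpha}\norm{\A(t)v}_H^2 .
\end{equation}

By \eqref{eq:BV}, the function $\A \colon [0,T]\to\Lin(V,V')$ is continuous
outside a countable set. It is thus Bochner measurable and acts by
multiplication as a bounded operator from $L^2(0,T;V)$ to $L^2(0,T;V')$. As in
\cite{Die15}, the norm of $\MR_\fra(H)$ is given by
\[
  \norm{u}_{\MR_\fra(H)}^2 := \norm{u'}_{L^2(0,T;H)}^2+\norm{\A u}_{L^2(0,T;H)}^2 .
\]
Point values of $u \in \MR_\fra(H)$ refer to its representative in $C([0,T];H)$.

We shall use the following fact twice:
\begin{equation}\label{eq:weak}
  \sup_n\, \norm{v_n}_V<\infty,\ \ v_n \rightharpoonup v \text{ in } H
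  \quad\Longrightarrow\quad v \in V,\ \ v_n \rightharpoonup v \text{ in } V.
\end{equation}
Indeed, every subsequence has a further subsequence that converges weakly in
$V$, hence weakly in $H$, and its limit can only be $v$.

\section{An energy estimate}\label{sec:energy}
It is enough to estimate the solution at the final time, since we will later
apply the result on subintervals.

\begin{proposition}\label{prop:energy}
Let $f \in L^2(0,T;H)$ and $u_0 \in V$. Then \eqref{eq:CP} has exactly one
solution $u \in \MR_\fra(H)$. It satisfies $u(T)\in V$ and
\begin{equation}\label{eq:energy}
  \norm{u(T)}_T^2+\norm{u}_{\MR_\fra(H)}^2
  \le e^{\gamma(T)-\gamma(0)}\Bigl[\norm{u_0}_0^2+\norm{f}_{L^2(0,T;H)}^2\Bigr].
\end{equation}
\end{proposition}

\begin{proof}
The difference $v$ of two solutions satisfies $v(0)=0$ and
$\frac{\mathrm d}{\mathrm dt}\norm{v(t)}_H^2=-2\norm{v(t)}_t^2\le0$ almost
everywhere, so $v=0$. To prove existence, we may assume that $\gamma(0)=0$. We
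extend $\fra$ and $\gamma$ to $t<0$ by their values at $0$, and write $K$ for
the right-hand side of \eqref{eq:energy}.

\emph{Step 1: The difference equation.} Let $0<h<T$ and
$D_hv(t):=\frac1h[v(t)-v(t-h)]$. By the Lax--Milgram lemma,
$I+h\A(t)\colon V \to V'$ has an inverse of norm at most $1/(h\alpha)$. Like
$\A(t)$, this inverse is continuous in $t$ outside a countable set. We set
$u_h:=u_0$ on $[-h,0]$ and define, successively on $(0,h]$, $(h,2h]$, \dots,
\[
  u_h(t):=(I+h\A(t))^{-1}\bigl[u_h(t-h)+hf(t)\bigr] \qquad (0<t\le T).
\]
Then $u_h \in L^2(-h,T;V)$ and
\begin{equation}\label{eq:scheme}
  D_hu_h+\A u_h=f \quad\text{on } (0,T).
\end{equation}
In particular $\A u_h \in L^2(0,T;H)$.

\emph{Step 2: The estimate.} Let $E(t):=e^{-\gamma(t)}\norm{u_h(t)}_t^2$. Fix
$t \in (0,T)$ and write $x=u_h(t)$, $y=u_h(t-h)$. By \eqref{eq:compare} we have
$E(t-h)\ge e^{-\gamma(t)}\norm{y}_t^2$. Using the symmetry of $\fra$ and then
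\eqref{eq:scheme}, we get
\begin{align*}
  e^{\gamma(t)}D_hE(t)
  &\le \tfrac1h\bigl[\norm{x}_t^2-\norm{y}_t^2\bigr]
   = \tfrac1h\bigl[2\Re\fra(t,x,x-y)-\norm{x-y}_t^2\bigr]\\
  &\le 2\Re\bigl(\A(t)u_h(t) \mid D_hu_h(t)\bigr)_H\\
  &= \norm{f(t)}_H^2-\norm{D_hu_h(t)}_H^2-\norm{\A(t)u_h(t)}_H^2 .
\end{align*}
We multiply by $e^{-\gamma(t)}\in[e^{-\gamma(T)},1]$ and integrate over
$(0,T)$. The left-hand side telescopes, and \eqref{eq:compare} gives
\[
  \int_0^T D_hE\dd t=\frac1h\int_{T-h}^TE\dd t-\norm{u_0}_0^2
  \ge \frac{e^{-\gamma(T)}}{h}\int_{T-h}^T\norm{u_h(t)}_T^2\dd t-\norm{u_0}_0^2 .
\]
Therefore
\begin{equation}\label{eq:discrete}
  \frac1h\int_{T-h}^T\norm{u_h(t)}_T^2\dd t
  +\norm{D_hu_h}_{L^2(0,T;H)}^2+\norm{\A u_h}_{L^2(0,T;H)}^2\le K .
\end{equation}

\emph{Step 3: The limit.} By \eqref{eq:discrete} and \eqref{eq:elliptic} there
is a sequence $h\to0$ along which $u_h\rightharpoonup u$ in $L^2(0,T;V)$ and
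$D_hu_h\rightharpoonup z$ in $L^2(0,T;H)$, for some $u$ and $z$. Since $\A$ is
bounded and linear, \eqref{eq:scheme} gives $z+\A u=f$. To identify $z$,
consider the means
\begin{equation}\label{eq:mean}
  m_h(t):=\frac1h\int_{t-h}^tu_h\dd r=u_0+\int_0^tD_hu_h\dd r \qquad (t \in [0,T]).
\end{equation}
Let $\varphi\in C_c(0,T)$, extended by zero. For small $h$, Fubini's theorem
gives $\int_0^T\varphi\, m_h\dd t=\int_0^T\varphi_h u_h\dd t$, where
$\varphi_h(t):=\frac1h\int_t^{t+h}\varphi\dd r$ tends to $\varphi(t)$
uniformly. Hence, testing \eqref{eq:mean} with $\varphi$ and taking weak limits
in $H$, we find that
\[
  u(t)=u_0+\int_0^tz\dd r \quad\text{for almost every } t.
\]
Thus $u \in \MR_\fra(H)$, $u'=z$, and $u$ solves \eqref{eq:CP}.

Finally, $m_h(T)\rightharpoonup u(T)$ in $H$ by \eqref{eq:mean}, and
$\norm{m_h(T)}_T^2$ is at most the first term of \eqref{eq:discrete} by the
Cauchy--Schwarz inequality. By \eqref{eq:weak}, $u(T)\in V$ and
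$m_h(T)\rightharpoonup u(T)$ in $V$. Also
$\A u_h=f-D_hu_h\rightharpoonup\A u$ in $L^2(0,T;H)$. Since norms are weakly
lower semicontinuous, \eqref{eq:discrete} implies \eqref{eq:energy}.
\end{proof}

\section{Maximal regularity and continuity in $V$}\label{sec:main}
We can now prove Dier's theorem.

\begin{theorem}\label{thm:main}
Let $\fra$ be symmetric and satisfy \eqref{eq:form} and \eqref{eq:BV}. Given
$f \in L^2(0,T;H)$ and $u_0 \in V$, exactly one $u \in \MR_\fra(H)$ satisfies
\[
  u'+\A u=f, \qquad u(0)=u_0 .
\]
Furthermore, every $u \in \MR_\fra(H)$ belongs to $C([0,T];V)$, and
\begin{equation}\label{eq:embedding}
  \alpha\sup_{t\in[0,T]}\norm{u(t)}_V^2
  \le e^{[g(T)-g(0)]/\alpha}\Bigl(2+\frac{c_H^2}{\alpha T}\Bigr)\norm{u}_{\MR_\fra(H)}^2 .
\end{equation}
In particular, $\{u(0): u \in \MR_\fra(H)\}=V$.
\end{theorem}

\begin{proof}
The first assertion is part of Proposition~\ref{prop:energy}. Now let
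$u \in \MR_\fra(H)$ be arbitrary and put $F:=(\norm{u'}_H+\norm{\A u}_H)^2$, so
that $\int_0^TF\dd r\le2\norm{u}_{\MR_\fra(H)}^2$.

\emph{Step 1: The estimate in both directions.} Let $s,t\in[0,T]$ be distinct,
with $u(s)\in V$, and let $\sigma=\pm1$ be the sign of $t-s$. For
$0\le r\le\abs{t-s}$ set
\[
  \tilde\fra(r,\cdot,\cdot):=\fra(s+\sigma r,\cdot,\cdot), \qquad
  \tilde g(r):=\sigma g(s+\sigma r), \qquad
  \tilde u(r):=u(s+\sigma r).
\]
Then $\tilde g$ is non-decreasing, and $\tilde\fra$, $\tilde g$ satisfy our
hypotheses on $[0,\abs{t-s}]$ with the same $M$ and $\alpha$. The function
$\tilde u$ lies in $\MR_{\tilde\fra}(H)$. By uniqueness, it is the solution that
Proposition~\ref{prop:energy} provides for the form $\tilde\fra$, the initial
value $u(s)$ and the right-hand side $r\mapsto(\sigma u'+\A u)(s+\sigma r)$.
Hence $u(t)\in V$ and
\begin{equation}\label{eq:twosided}
  \norm{u(t)}_t^2\le e^{\abs{\gamma(t)-\gamma(s)}}
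  \Bigl[\norm{u(s)}_s^2+\abs[\Big]{\int_s^tF\dd r}\Bigr].
\end{equation}
Since $u(s)\in V$ for almost every $s$, it follows that $u$ takes all its
values in $V$ and that \eqref{eq:twosided} holds for all $s,t\in[0,T]$.
Averaging over $s\in(0,T)$ and using \eqref{eq:elliptic}, we obtain
\eqref{eq:embedding}.

\emph{Step 2: Continuity.} Fix $s \in [0,T]$ and let $t\to s$ from one side.
Then $g(t)$ converges, and by \eqref{eq:BV} so does $\A(t)$ in $\Lin(V,V')$.
Redefining $g(s)$ and $\A(s)$ as these limits preserves all hypotheses, and
changes neither $\MR_\fra(H)$ nor $F\in L^1(0,T)$. So we may assume that
$\gamma(t)\to\gamma(s)$. Then \eqref{eq:compare} and \eqref{eq:twosided} give
\[
  \limsup\,\norm{u(t)}_s^2\le\limsup\,\norm{u(t)}_t^2\le\norm{u(s)}_s^2 .
\]
As $u$ is bounded in $V$ and continuous in $H$, \eqref{eq:weak} shows that
$u(t)\rightharpoonup u(s)$ in $V$. Consequently
\[
  \norm{u(t)-u(s)}_s^2
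  =\norm{u(t)}_s^2-2\Re\fra(s,u(t),u(s))+\norm{u(s)}_s^2\longrightarrow0 .
\]
The argument applies to either side of $s$, so $u \in C([0,T];V)$.
\end{proof}

\end{document}
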